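\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\M{{\mathcal M}}
\def\A{{\mathcal A}}
\def\ba{{\bf a}}
\def\bn{{\bf n}}
\def\eps{\varepsilon}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\emp}{emp}

\begin{document}
\title[Weighted thermodynamic formalism for expansive systems]{Weighted thermodynamic formalism for expansive systems: uniqueness and the Bernoulli property up to the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,T)$ be an expansive system and let $\pi_1=\mathrm{id},\pi_2,\ldots,\pi_k$ be factor maps onto expansive systems, not assumed to form a chain. For an almost additive potential $\Phi$ we consider the invariant measures maximizing $\Phi_*(\mu)+\sum_ia_ih(\pi_i\mu)$. Suppose that, along a sequence of lengths $n$, the system has specification with gaps $o(\log n)$ and the distortion of $\Phi$ is at most $\theta\log n$, where $\theta<a_1$. We prove that the maximizing measure is unique and Bernoulli. The constant $a_1$ and the order of the gaps are optimal, and expansiveness of the factors cannot be omitted. We also treat sub-additive potentials, and obtain a weighted Gibbs property when gaps and distortion are bounded. The Bernoulli property comes from a criterion valid for all finite-state stationary processes.
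\end{abstract}

\maketitle

\section{Introduction}

For an expanding diagonal endomorphism of a torus, the Hausdorff dimension of an ergodic measure is a linear combination of its entropy and the entropies of its projections \cite{KP96}. This led Barral and Feng \cite{BF09} to build a thermodynamic formalism on such weighted entropies. Their main theorem says that, for a chain of one-block factor maps between full shifts, an almost additive potential with bounded distortion has a unique weighted equilibrium state, which has a Gibbs property. Feng \cite{Fen11} extended the uniqueness to chains of subshifts with weak specification. Both proofs push the potential down the chain, by summing it over the words in each fibre. Here we use another method, which requires neither words, nor a chain, nor bounded distortion. It determines the exact logarithmic growth of distortion at which uniqueness can fail, and it gives the Bernoulli property in the whole range below that threshold.

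We start with some definitions. A {\it system} is a continuous self-map of a compact metric space. We call it {\it expansive} if it is positively expansive or is an expansive homeomorphism. For a system $(X,T)$, let $\M(X,T)$ be the set of invariant Borel probability measures, and let $h(\mu)$ be the entropy of $\mu\in\M(X,T)$. Put $d_n(x,x')=\max_{0\le j<n}d(T^jx,T^jx')$, and let $B_n(x,r)$ be the closed $d_n$-ball. An invariant measure is {\it Bernoulli} if its natural extension is isomorphic to a Bernoulli shift, possibly the trivial one.

Throughout, $(X,T)$ is a system, $\pi_i:X\to Y_i$ ($1\le i\le k$) are factor maps onto expansive systems $(Y_i,S_i)$, and $\ba=(a_1,\ldots,a_k)$ has positive entries with sum $A$. No relation between the $\pi_i$ is assumed. We write $\pi_i\mu=\mu\circ\pi_i^{-1}$.

A sequence $\Phi=(\log\phi_n)_{n\ge1}$, with $\phi_n\ge0$ continuous on $X$, is a {\it sub-additive potential} if $\phi_{n+m}\le c\,\phi_n\cdot\phi_m\circ T^n$ for some constant $c\geq1$. It is {\it almost additive} if, in addition, $\phi_n>0$ and $\phi_{n+m}\ge c^{-1}\phi_n\cdot\phi_m\circ T^n$. Set $\Phi_*(\mu)=\lim_n\frac1n\int\log\phi_n\,d\mu$ and
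$$
F(\mu)=\Phi_*(\mu)+\sum_{i=1}^ka_ih(\pi_i\mu),\qquad P=P^\ba(T,\Phi)=\sup_{\mu\in\M(X,T)}F(\mu).
$$
We always assume $P>-\infty$. The maximizers of $F$ are the {\it $\ba$-weighted equilibrium states} of $\Phi$.

Given lengths $n_1,\ldots,n_r\ge1$ and gaps $g_1,\ldots,g_{r-1}\ge0$, write
$$
s_j=\sum_{l<j}(n_l+g_l),\qquad N=s_r+n_r.
$$
Let $\tau(\delta,n)\in\{0,1,\ldots,\infty\}$ be the least $\tau$ with the following property: for all $r$, all $x_1,\ldots,x_r\in X$, all lengths $n_j\le n$ and all gaps $g_j\ge\tau$, some $z\in X$ satisfies $d_{n_j}(T^{s_j}z,x_j)\le\delta$ for every $j$. For almost additive $\Phi$, let
$$
V(\delta,n)=\sup\{|\log\phi_m(x)-\log\phi_m(x')|:\ m\le n,\ d_m(x,x')\le\delta\}.
$$
Specification and bounded distortion mean, respectively, that $\tau$ and $V$ are bounded in $n$. Our main result reads as follows.

\begin{thm}\label{t1}
Let $(X,T)$ be expansive, $\pi_1=\mathrm{id}$, and $\Phi$ almost additive. Suppose that for arbitrarily small $\delta>0$ there is a sequence of integers $n\to\infty$ along which
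\begin{equation}\label{e-main}
\frac{\tau(\delta,n)}{\log n}\to0\qquad\text{and}\qquad\limsup\frac{V(\delta,n)}{\log n}<a_1.
\end{equation}
Then $\Phi$ has exactly one $\ba$-weighted equilibrium state, and this measure is Bernoulli.
\end{thm}

We deduce it from a statement which allows sub-additive potentials and gaps of variable length, and in which $X$ itself need not be expansive. Every expansive system $(Y,S)$ has a compatible metric which is {\it adapted} (see \S\ref{S-code}), in the sense that for some $\lambda\in(0,1)$,
\begin{equation}\label{e-adapt}
d_n(y,y')\le1\ \Longrightarrow\ d(S^jy,S^jy')\le\lambda^{\min(j,\,n-1-j)}\quad(0\le j<n).
\end{equation}
Fix adapted metrics on the $Y_i$ and a number $0<\eps\le1/10$.

\begin{de}\label{d-glue}
Let $n\geq1$ and $g\ge0$ be integers and $\kappa\ge0$. A sub-additive potential $\Phi$ is {\it $(n,g,\kappa)$-gluable} if for all $r$, all $x_1,\ldots,x_r\in X$ and all lengths $n_j\le n$, there are gaps $g_j\le g$ and $z\in X$ with
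\begin{equation}\label{e-glue}
d_{n_j}(\pi_iT^{s_j}z,\pi_ix_j)\le\eps\ \text{ for all }i,j,\qquad
\phi_N(z)\ge e^{-r\kappa}\prod_{j=1}^r\phi_{n_j}(x_j).
\end{equation}
The gluing is {\it exact} if one can always take $g_1=\cdots=g_{r-1}=g$.
\end{de}

\begin{thm}\label{t2}
Suppose that $\Phi$ is $(n,g,\kappa)$-gluable along a sequence of triples with
\begin{equation}\label{e-G}
n\to\infty,\qquad \frac g{\log n}\to0,\qquad\limsup\frac\kappa{\log n}<a_1.
\end{equation}
\begin{itemize}
\item[(i)] All $\ba$-weighted equilibrium states of $\Phi$ have the same image $\nu$ under $\pi_1$, and $\nu$ is ergodic.
\item[(ii)] Suppose that for each $p\in\N$ the sequence can be chosen so that the gluing is exact and $p$ divides $g$. Then $\nu$ is Bernoulli.
\end{itemize}
\end{thm}

On a subshift the metric $2\cdot20^{-\min\{|j|:\,y_j\ne y'_j\}}$ is adapted (indices start at $0$ in the one-sided case). With $\eps=1/10$, both $B_n(y,\eps)$ and $B_n(y,4\eps)$ are $n$-cylinders. Consider one-block factor maps, and a potential generated by a sub-multiplicative function of words for which any $I,J$ admit a word $K$ of bounded length with $\phi(IKJ)\ge c^{-1}\phi(I)\phi(J)$. Such a potential is gluable with $g$ and $\kappa$ independent of $n$. Thus Theorem \ref{t2}(i) contains the uniqueness theorems of \cite{BF09,Fen11}. For bounded $g$ and $\kappa$ we also have a Gibbs property.

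\begin{thm}\label{t3}
Suppose that for some $g$ and $\kappa$, the potential $\Phi$ is $(n,g,\kappa)$-gluable for all $n$. Let $\mu$ be an $\ba$-weighted equilibrium state, and for $\phi_n(x)>0$ put
$$
R_n(x)=\frac{\prod_{i=1}^k\pi_i\mu\big(B_n(\pi_ix,4\eps)\big)^{a_i}}{\phi_n(x)\,e^{-nP}}.
$$
Then $\inf_{n,x}R_n(x)>0$ and $\sup_n\int|\log R_n|\,d\mu<\infty$.
\end{thm}

The condition on the gaps in \eqref{e-main} is optimal. Indeed, Pavlov \cite{Pav16} showed that every positive nondecreasing $f$ with $\liminf f(n)/\log n>0$ is a gap function for specification of some subshift with two ergodic measures of maximal entropy. The next theorem shows that the other restrictions are needed too.

\begin{thm}\label{t4}
Let $k=2$, $\pi_1=\mathrm{id}$, and let $a_1,a_2>0$ be arbitrary.
\begin{itemize}
\item[(i)] There are a one-block factor map between full shifts and an additive potential with $V(\delta,n)\le(a_1+o(1))\log n$ for small $\delta$, which has two ergodic $\ba$-weighted equilibrium states.
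\item[(ii)] There is a factor map $\pi_2$ from a full shift onto a non-expansive system for which $\Phi=0$ has two ergodic $\ba$-weighted equilibrium states.
\item[(iii)] There is a one-block factor map $\pi_2$ on a mixing subshift of finite type for which $\sup_xR_n(x)$ grows exponentially when $\Phi=0$.
\end{itemize}
\end{thm}

The Bernoulli property rests on a general criterion. For probability vectors, let $\|p-q\|=1-\sum_b\min\{p(b),q(b)\}$ be the total variation distance. For a finite-state stationary process $\zeta=(\zeta_j)_{j\in\Z}$, let $P_m$ be the law of $\zeta_{[0,m)}$, and put
$$
\beta_m=\E\big\|\PP(\zeta_{[3m,4m)}\in\cdot\mid\zeta_{<0})-P_m\big\|.
$$

\begin{thm}\label{t5}
A totally ergodic finite-state stationary process with $\liminf_{m}\beta_m<1$ is Bernoulli.
\end{thm}

\begin{rem}
The proof of Theorem \ref{t2} compares energy with entropy. We splice typical orbit segments at random times. A junction costs $\kappa$, and if its position can be read from the $\pi_1$-orbit it contributes about $a_1\log n$ to the weighted entropy. So under \eqref{e-G} the position cannot be read. On the other hand it can be read, digit by digit, if the two sides follow different ergodic measures, or if $\beta_m\to1$.

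This type of comparison goes back to Thouless \cite{Tho69}, and splicing orbits to gain entropy is used in \cite{PQS03,Pav19}. The proof of Theorem \ref{t5} uses the pinning argument of \cite{Mon08,RT12}, and a repeated coupling in the spirit of Rudolph \cite{Rud78}. Theorem \ref{t4}(i) is a variant of Hofbauer's example \cite{Hof77}.
\end{rem}

\begin{rem}
\begin{itemize}
\item[(1)] For chains of subshifts, further results on weighted equilibrium states are in \cite{BF12,Fen11,QW26}. They include lower Gibbs bounds and an $O(1)$ estimate for block entropies. Feng and Huang \cite{FH16} proved the weighted variational principle for chains of general systems. We know of no earlier uniqueness theorem for general expansive systems, or for factors which do not form a chain.

\item[(2)] For $k=1$ and $a_1=1$, uniqueness is due to Bowen \cite{Bow74} when $\tau$ and $V$ are bounded. Pavlov \cite{Pav19} proved uniqueness and the K-property when $\liminf(\tau+V)/\log n=0$. Even in this case Theorem \ref{t1} appears to be new in two respects: it reaches the optimal constant, and it replaces K by Bernoulli. Uniqueness and the K-property under non-uniform hypotheses of another kind, which we do not cover, are studied in \cite{WW25,Wan26}. See \cite{CP21,Aus26} for other approaches to the Bernoulli property.

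\item[(3)] For $g$-measures, a logarithmic threshold appears in Berbee's condition \cite{Ber87}, which is stated through the variations of the normalized potential; see also \cite{JOP12}. Theorem \ref{t5} should be compared with another theorem of Berbee \cite{Ber79}. There the block $\zeta_{[3m,4m)}$ is replaced by the entire future $\zeta_{\ge m}$, which is a stronger hypothesis, and the conclusion is the weak Bernoulli property.

\item[(4)] For chains of one-block maps between full shifts and almost additive potentials with bounded distortion, $R_n$ is bounded above \cite{BF09}. We do not know whether this remains true on full shifts when the factors do not form a chain.
\end{itemize}
\end{rem}

Section \ref{S2} collects facts on entropy and pressure at finite times. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Section \ref{S3}, assuming Theorem \ref{t5}. That theorem is proved in Section \ref{S4}, which can be read on its own. The examples are in Section \ref{S5}.

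\section{Entropy and pressure on expansive systems}\label{S2}

We write $H$, $I$ and $D$ for Shannon entropy, mutual information and relative entropy. We use Fano's inequality, Pinsker's inequality $2\|p-q\|^2\le D(p\|q)$, and the fact that
\begin{equation}\label{e-ind}
\sum_jI(t_j;O)\le I(t_1,\ldots,t_r;O)\quad\text{when $t_1,\ldots,t_r$ are independent.}
\end{equation}

\subsection{Coding of orbit segments}\label{S-code}
Let $(Y,S)$ be expansive. There are a compatible metric and constants $\Lambda>1$, $\delta>0$ with the following property. In the case of a homeomorphism,
$$
\max\{d(Sy,Sy'),d(S^{-1}y,S^{-1}y')\}\ge\min\{\Lambda d(y,y'),\delta\}
$$
by \cite[Theorem 5.1]{Fat89}. In the positively expansive case, $d(Sy,Sy')\ge\Lambda d(y,y')$ whenever $d(y,y')<\delta$, by \cite{Red82}. Rescale so that $\delta=2$. If $u_j=d(S^jy,S^jy')\le1$ for $0\le j<n$, then $u_j\le\Lambda^{-1}\max(u_{j-1},u_{j+1})$ for $0<j<n-1$. Iterating gives \eqref{e-adapt}.

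Now fix any adapted metric. Let $E_n\subset Y$ be a maximal set whose points have mutual $d_n$-distances greater than $\eps$. Choose a Borel map $c_n:Y\to E_n$ with $d_n(y,c_n(y))\le\eps$.

\begin{lem}\label{l-code}
There is a constant $C_0$ such that the following hold for all $n$ and $\nu\in\M(Y,S)$.
\begin{itemize}
\item[(i)] A set of $d_n$-diameter at most $1$ contains at most $C_0$ points of $E_n$.
\item[(ii)] $nh(\nu)\le H_\nu(c_n)\le-\int\log\nu(B_n(y,4\eps))\,d\nu(y)+\log C_0$.
\item[(iii)] There are a finite partition $\xi$ of $Y$ which generates the natural extension, and a constant $C_1$, both independent of $n$, such that $H_\nu(\bigvee_{j=0}^{n-1}S^{-j}\xi)\le H_\nu(c_n)+C_1$ and
\begin{equation}\label{e-bdry}
\nu\{y:\ B_1(y,\delta)\not\subset\xi(y)\}\le C_1\delta\qquad(\delta>0).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(i) Choose $l$ with $\lambda^l\le\eps$, and cover $Y$ by $Q$ sets of diameter at most $\eps$. By \eqref{e-adapt}, two points of $E_n$ in the given set are more than $\eps$ apart at one of the first $l$ or last $l$ times. So $C_0=Q^{2l}$ works.

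(ii) By \eqref{e-adapt}, two bi-infinite orbits which stay within distance $1$ coincide. Hence the fibres of $c_n$ generate the natural extension of $S^n$, which gives the first inequality. By Jensen's inequality and (i),
$$
\int\log\frac{\nu(B_n(y,4\eps))}{\nu(c_n^{-1}c_n(y))}\,d\nu(y)\le\log\sum_{e\in E_n}\nu(B_n(e,5\eps))\le\log C_0.
$$

(iii) For each $y$, the monotone function $\rho\mapsto\nu(B_1(y,\rho))$ is differentiable at some $\rho_y\in(\eps/4,\eps/2)$. Let $\xi$ be generated by a finite cover by such balls $B_1(y,\rho_y)$. It has diameter at most $\eps$, so it generates, and differentiability gives \eqref{e-bdry}. By \eqref{e-adapt} and \eqref{e-bdry}, the event $\xi(S^jy)\ne\xi(S^jc_n(y))$ has measure at most $C_1\lambda^{\min(j,n-1-j)}$. Fano's inequality then bounds $\sum_{j<n}H_\nu(S^{-j}\xi\mid c_n)$ independently of $n$. Enlarge $C_1$ accordingly.
\end{proof}

We denote by $c_n^i$ the maps obtained for $Y_i$, and take $C_0$ and $\lambda$ common to all $i$.

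\subsection{Weighted pressure at finite times}
Replacing $\phi_n$ by $ce^{-nP}\phi_n$ keeps the equilibrium states, divides $R_n$ by $c$, and increases $\kappa$ by at most $\log c+|P|g$. For Theorems \ref{t2} and \ref{t3} we may therefore assume, and we do, that
$$
\phi_{n+m}\le\phi_n\cdot\phi_m\circ T^n\qquad\text{and}\qquad P=0.
$$
For a Borel probability measure $\eta$ on $X$, invariant or not, put
$$
F_n(\eta)=\int\log\phi_n\,d\eta+\sum_ia_iH_{\pi_i\eta}(c_n^i),\qquad M_n=\sup_\eta F_n(\eta)<\infty.
$$

\begin{lem}\label{l-fin}
\begin{itemize}
\item[(i)] The $\ba$-weighted equilibrium states form a non-empty compact convex set whose extreme points are ergodic.
\item[(ii)] Each of them satisfies $F_n(\mu)\ge a_1\big(H_{\pi_1\mu}(c^1_n)-nh(\pi_1\mu)\big)\ge0$.
\item[(iii)] $\limsup_nM_n/n\le0$.
\end{itemize}
\end{lem}

\begin{proof}
The function $F$ is affine, and it is upper semi-continuous because the $Y_i$ are expansive. This gives (i). Part (ii) follows from $\int\log\phi_n\,d\mu\ge n\Phi_*(\mu)$, Lemma \ref{l-code}(ii) and $F(\mu)=0$.

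For (iii), take any measures $\eta_n$, and a subsequence along which $\frac1n\sum_{j<n}T^j\eta_n$ converges to some $\mu\in\M(X,T)$. Along it, $\limsup\frac1n\int\log\phi_n\,d\eta_n\le\Phi_*(\mu)$ by \cite[Lemma 2.3]{CFH08}. Let $\xi_i$ be a finite partition of $Y_i$ of diameter at most $\eps$ with $\pi_i\mu$-null boundary. By Lemma \ref{l-code}(i),
$$
H_{\pi_i\eta_n}(c_n^i)\le H_{\pi_i\eta_n}\Big(\bigvee_{j<n}S_i^{-j}\xi_i\Big)+\log C_0.
$$
After division by $n$, the right side has upper limit at most $h(\pi_i\mu)$, by Misiurewicz's argument \cite[proof of Theorem 8.6]{Wal82}. Hence $\limsup F_n(\eta_n)/n\le F(\mu)\le0$.
\end{proof}

\section{Weighted equilibrium states}\label{S3}

\subsection{An inequality for random gluings}
Suppose that $\Phi$ is $(n,g,\kappa)$-gluable. Let $x_1,x_2,\ldots$ be independent random points of $X$ with laws $\eta_1,\eta_2,\ldots$. Let $(n_j)_{j\geq1}$ be a random sequence in $\{1,\ldots,n\}$, independent of these points. For each $r$, choose $z$ and $g_1,\ldots,g_{r-1}$ satisfying \eqref{e-glue}, with all $g_j=g$ if the gluing is exact. The conditions are closed, so the choice can be made Borel. Put
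$$
\bn=(n_1,\ldots,n_r),\qquad G=(g_1,\ldots,g_{r-1},N),\qquad O_i=\big(G,\,c_N^i(\pi_iz)\big).
$$

\begin{pro}\label{p-key}
With $\kappa'=\kappa+A\log(g+1)+A\log C_0$, we have as $r\to\infty$
$$
\sum_{j=1}^r\E F_{n_j}(\eta_j)+\sum_{i=1}^ka_iI(\bn;O_i)\le r\kappa'+o(r).
$$
\end{pro}

\begin{proof}
Apply the definition of $M_N$ to the conditional law of $z$ given $G$. By Lemma \ref{l-fin}(iii),
\begin{equation}\label{e-k1}
\E\log\phi_N(z)+\sum_ia_i\big(H(O_i)-H(G)\big)\le\max_{N\le r(n+g)}M_N\le o(r).
\end{equation}
Here $H(G)\le r\log(g+1)+o(r)$, and \eqref{e-glue} gives
$$
\E\log\phi_N(z)\ge\sum_j\E\int\log\phi_{n_j}\,d\eta_j-r\kappa.
$$
The pair $(\bn,O_i)$ determines the points $S_i^{s_j}c_N^i(\pi_iz)$, and the $j$-th of them is within $d_{n_j}$-distance $3\eps$ of $c^i_{n_j}(\pi_ix_j)$. By Lemma \ref{l-code}(i), this pair leaves at most $C_0^r$ possibilities for $(c^i_{n_j}(\pi_ix_j))_{j\le r}$. The entries of this vector are independent given $\bn$. Therefore
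$$
H(O_i)=I(\bn;O_i)+H(O_i\mid\bn)\ge I(\bn;O_i)+\sum_j\E H_{\pi_i\eta_j}(c^i_{n_j})-r\log C_0.
$$
Insert these estimates in \eqref{e-k1}.
\end{proof}

\subsection{The position of a junction}\label{S-junc}
Assume \eqref{e-G} and write $(Y,S)=(Y_1,S_1)$. Fix $\gamma>0$ and an even integer $K$ such that
$$
\limsup\kappa/\log n<(1-4\gamma)a_1,\qquad\log5\le\gamma\log K.
$$
For each triple of the sequence, let $L$ be the largest power of $K$ with $4L\le n$. From now on, limits are taken along this sequence. Note that $\log L=\log n+O(1)$, so $\kappa'<(1-4\gamma)a_1\log L$ for large $n$.

\begin{lem}\label{l-junc}
Let $\mu,\mu'$ be $\ba$-weighted equilibrium states. For large $n$ there are random integers $t,g'$ and random points $y^-,y^+,\hat y$ of $Y$ with these properties.
\begin{itemize}
\item[(i)] $t,y^-,y^+$ are independent, and $t$ is uniform on $\{0,\ldots,L-1\}$. The laws $\nu^-,\nu^+$ of $y^-,y^+$ are $\pi_1\mu,\pi_1\mu'$ in some order.
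\item[(ii)] $0\le g'\le g$, with $g'=g$ if the gluing is exact.
\item[(iii)] $d_{L+t}(\hat y,y^-)\le2\eps$ and $d_{2L}(S^{L+t+g'}\hat y,y^+)\le2\eps$.
\item[(iv)] $H(t\mid\hat y)\ge4\gamma\log L$.
\end{itemize}
\end{lem}

\begin{proof}
Let $t_0=0$, and let $t_1,t_2,\ldots$ be independent and uniform on $\{0,\ldots,L-1\}$. Apply Proposition \ref{p-key} with
$$
n_j=3L+t_j-t_{j-1}\in(2L,4L),
$$
and with $\eta_j$ alternately equal to $\mu$ and $\mu'$. The vectors $\bn$ and $(t_1,\ldots,t_r)$ determine each other. So Lemma \ref{l-fin}(ii) and \eqref{e-ind} give $a_1\sum_{j\le r}I(t_j;O_1)\le r\kappa'+o(r)$. For large $r$ there is thus $j<r$ with $I(t_j;O_1)\le(1-4\gamma)\log L$. Put
$$
t=t_j,\quad g'=g_j,\quad y^-=S^{2L-t_{j-1}}\pi_1x_j,\quad y^+=\pi_1x_{j+1},\quad\hat y=S^wc_N^1(\pi_1z),
$$
where
$$
w=3Lj-L+g_1+\cdots+g_{j-1}=s_j+2L-t_{j-1}.
$$
The first expression for $w$ shows that $\hat y$ is a function of $O_1$, whence (iv). The $j$-th segment ends at time $w+L+t$, and the next starts at time $w+L+t+g'$, whence (iii). Invariance of $\mu$ and $\mu'$ gives (i), and (ii) is clear.
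\end{proof}

Call $m$ a {\it scale} if it is a power of $K$ with $L^\gamma\le m\le L^{1-\gamma}$. Below, $m$ runs over the scales and $s$ over the multiples of $m$ in $[0,L)$.

\begin{lem}\label{l-test}
There is no family of Borel sets $D_{m,s}\subset Y$, depending on $n$, such that, uniformly in $m$, $s$ and $t$,
\begin{equation}\label{e-test}
\PP(\hat y\in D_{m,s}\mid t)\longrightarrow
\begin{cases}0&\text{if }t\ge s+4m,\\ 1&\text{if }s\le t<s+m.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Suppose there is one, and write $t^{(m)}=m\lfloor t/m\rfloor$. Among the $K$ multiples $s$ of $m$ in $[t^{(Km)},t^{(Km)}+Km)$, let $\hat s$ be the least with $\hat y\in D_{m,s}$, and let $\hat s=0$ if there is none. Since $K$ is fixed, \eqref{e-test} gives $t^{(m)}-3m\le\hat s\le t^{(m)}$ with probability $1-o(1)$. By Fano's inequality, for large $n$ and every scale $m$,
$$
H(t^{(m)}\mid t^{(Km)},\hat y)\le\log4+o(1)\le\gamma\log K.
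$$
At most $2\gamma\log_KL+2$ powers $m<L$ of $K$ are not scales, and for them this entropy is at most $\log K$. The chain rule gives $H(t\mid\hat y)\le3\gamma\log L+2\log K$, contrary to Lemma \ref{l-junc}(iv).
\end{proof}

The sets $D_{m,s}$ that we use depend on the orbit during the time intervals
$$
J^-=[L/2+s-m,\ L+s-m),\qquad J^+=[L+s+2m,\ L+s+3m).
$$
For large $n$ every scale satisfies $2g\le m\le L/6$. Consequently
\begin{equation}\label{e-int}
\begin{aligned}
J^-&\subset[m,\,L+t-m)&&\text{if }t\ge s,\\
J^+&\subset[m,\,L+t-m)&&\text{if }t\ge s+4m,\\
J^+-(L+t+g')&\subset[m/2,\,2L-m)&&\text{if }s\le t<s+m.
\end{aligned}
\end{equation}
In the first two cases we compare $\hat y$ with $y^-$, and in the third with $y^+$. By Lemma \ref{l-junc}(iii) and \eqref{e-adapt}, the distances between corresponding points of the orbits are bounded by numbers $\lambda^l$ with $l\ge m/2$. In each comparison a given $l$ occurs at most twice.

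\subsection{The proofs of Theorems \ref{t2} and \ref{t1}}

\begin{proof}[Proof of Theorem \ref{t2}(i)]
By Lemma \ref{l-fin}(i) and the Krein--Milman theorem, it suffices to show that $\pi_1\mu=\pi_1\mu'$ for ergodic equilibrium states $\mu,\mu'$. Otherwise choose $u\in C(Y)$ with different integrals for these two measures. Let $D_{m,s}$ be the set of $y$ for which $\frac1m\sum_{j\in J^+}u(S^jy)$ is closer to $\int u\,d\nu^+$ than to $\int u\,d\nu^-$.

If $t\ge s+4m$, this average at $\hat y$ differs by $o(1)$ from the same average at $y^-$. If $s\le t<s+m$, it differs by $o(1)$ from the average of $u(S^jy^+)$ over $j\in J^+-(L+t)$, because $g'/m\to0$. Given $t$, each of these is an ergodic average over a fixed interval of length $m\ge L^\gamma$. The ergodic theorem gives \eqref{e-test}, contradicting Lemma \ref{l-test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(ii)]
Let $\mu$ be an equilibrium state and $\nu=\pi_1\mu$. Take $\xi$ from Lemma \ref{l-code}(iii), and let $\zeta$ be the two-sided stationary process of $\xi$-names. It is isomorphic to the natural extension of $\nu$. We check the two hypotheses of Theorem \ref{t5}.

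\smallskip
{\it Step 1: $\nu$ is totally ergodic.} Fix $p\ge2$. Consider $T^p$, the factors $(Y_i,S_i^p)$ with the adapted metrics $d_p$, and the potential $(\log\phi_{pn})_n$. An exact $(n,g,\kappa)$-gluing with $p\mid g$ gives an $(\lfloor n/p\rfloor,g/p,\kappa)$-gluing for these data, so part (i) applies to them. Let $F^{(p)}$ be their functional, and let $\eta\in\M(X,T^p)$.

Replacing $\eta$ by $T\eta$ cannot increase any entropy term of $F^{(p)}$. It cannot decrease the potential term, since $\phi_{p(n+1)}\le C\phi_{pn}\circ T$ for a constant $C$. As $T^p\eta=\eta$, every term is in fact unchanged. By affinity,
$$
F^{(p)}(\eta)=pF\Big(\frac1p\sum_{j<p}T^j\eta\Big)\le0=F^{(p)}(\mu).
$$
So $\mu$ maximizes $F^{(p)}$, and by (i) $\nu$ is ergodic for $S^p$.

\smallskip
{\it Step 2: $\liminf\beta_m<1$.} Suppose that $\beta_m\to1$. Use \S\ref{S-junc} with an exact gluing and $\mu'=\mu$, and put $\ell=L/2$. Proposition \ref{p-key} with $n_j=\ell$ and $\eta_j=\mu$ gives $F_\ell(\mu)\le\kappa'=O(\log L)$. By Lemmas \ref{l-fin}(ii) and \ref{l-code}(iii),
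$$
H(\zeta_0\mid\zeta_{[-\ell,0)})\le\frac1\ell H(\zeta_{[0,\ell)})\le h(\nu)+O\Big(\frac{\log L}L\Big).
$$
Hence, uniformly over the scales,
$$
I(\zeta_{[0,4m)};\zeta_{<-\ell}\mid\zeta_{[-\ell,0)})=H(\zeta_{[0,4m)}\mid\zeta_{[-\ell,0)})-4mh(\nu)=O(L^{-\gamma}\log L).
$$
By Pinsker's inequality, conditioning on $\zeta_{[-\ell,0)}$ instead of $\zeta_{<0}$ changes $\beta_m$ by $o(1)$. So the law of $(\zeta_{[-\ell,0)},\zeta_{[3m,4m)})$ is at distance $1-o(1)$ from $P_\ell\times P_m$. Choose a set $\Delta_m$ of pairs of words which has measure $o(1)$ for the first law and $1-o(1)$ for the second. Let $D_{m,s}$ be the set of $y$ whose pair of $\xi$-names on $J^-$ and $J^+$ belongs to $\Delta_m$.

Condition on $t$, and recall that $g'=g$ is not random. By \eqref{e-bdry}, in each comparison of \eqref{e-int} the two names coincide outside an event of probability at most $2C_1\sum_{l\ge m/2}\lambda^l=o(1)$. If $t\ge s+4m$, both names are those of $y^-$, and the pair has the first law up to $o(1)$. If $s\le t<s+m$, one name is that of $y^-$ and the other that of $y^+$, and the pair has the second law up to $o(1)$. This is \eqref{e-test}, contradicting Lemma \ref{l-test}.
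\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $\delta$ as in the hypothesis, so small that $d(x,x')\le\delta$ implies $d(\pi_ix,\pi_ix')\le\eps$ in the adapted metrics, for all $i$. Given $p$, let $g$ be the least positive multiple of $p$ with $g\ge\tau(\delta,n)$. Almost additivity gives $\phi_g\ge e^{-Cg}$. Splitting $\phi_N(z)$ at the ends of the segments, we see that $\Phi$ is exactly $(n,g,V(\delta,n)+C'g)$-gluable, where $C$ and $C'$ depend only on $\Phi$. Thus \eqref{e-main} implies the hypotheses of both parts of Theorem \ref{t2}.
\end{proof}

\subsection{The proof of Theorem \ref{t3}}
Fix $x$ and $n$ with $\phi_n(x)>0$. Put $b_i=\pi_i\mu(B_n(\pi_ix,4\eps))$, and let $L\ge n$. Let $t_1,t_2,\ldots$ be independent and uniform on $\{1,\ldots,L\}$. We apply Proposition \ref{p-key} to segments arranged in groups of three. In the $j$-th group the laws are $\mu,\delta_x,\mu$ and the lengths are $t_j,\,n,\,L+1-t_j$.

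The three lengths have a constant sum, so the starting time $w$ of the $j$-th group is a function of $G$. Hence the set
$$
Q=\{0\le v\le L+g:\ d_n(S_i^{w+v}c^i_N(\pi_iz),\pi_ix)\le2\eps\}
$$
is a function of $O_i$. It contains $t_j+g_{3j-2}$, so $H(t_j\mid O_i)\le\log\E\#Q$.

For all but at most $2n+3g$ values of $v$, the interval $[w+v,w+v+n)$ lies in the first or the third segment of the group. If such a $v$ belongs to $Q$, the corresponding point of the orbit of $\pi_ix_{3j-2}$ or $\pi_ix_{3j}$ lies in $B_n(\pi_ix,4\eps)$. By invariance, $\E\#Q\le(L+1)b_i+2n+3g$.

Since $F_n(\delta_x)=\log\phi_n(x)$, Proposition \ref{p-key}, Lemma \ref{l-fin}(ii) and \eqref{e-ind} give
$$
\log\phi_n(x)+\sum_ia_i\log\frac L{(L+1)b_i+2n+3g}\le3\kappa'.
$$
The constant $\kappa'$ does not depend on $L$, $n$ or $x$. Letting $L\to\infty$, we obtain $R_n(x)\ge e^{-3\kappa'}$. On the other hand, Lemma \ref{l-code}(ii) gives
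$$
\int\log R_n\,d\mu\le A\log C_0-nF(\mu)=A\log C_0.
$$
Together with the lower bound, this controls $\int|\log R_n|\,d\mu$. \qed

\section{A criterion for the Bernoulli property}\label{S4}

In this section $\zeta$ is a process as in Theorem \ref{t5}, with alphabet $\A$ and entropy $h$. The other notation of the preceding sections is not in force.

For random words $W,W'$ of the same length, $\bar d(W,W')$ is the least expected proportion of differing letters over all couplings. For stationary processes, $\bar d$ is the limit of this quantity over initial words. We use Ornstein's theorem that a finitely determined process is Bernoulli \cite{Orn74,Shi96}. Here $\zeta$ is {\it finitely determined} if every sequence of ergodic processes on $\A$ which converges to $\zeta$ in distribution and in entropy also converges in $\bar d$.

Let $\emp_k(w)$ be the empirical distribution of the subwords of length $k$ of a word $w$. A sequence of random words $W=W_{[0,N)}$, with non-random lengths $N\to\infty$, is called {\it typical} if
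$$
\emp_k(W)\to P_k\ \text{ in probability for each }k,\qquad H(W)/N\to h.
$$
We shall couple any two typical sequences so that they agree on long blocks covering a fixed proportion of the positions. We then show that what remains is again typical. The symbol $\avg$ denotes an arithmetic mean.

\subsection{Local laws of typical words}

\begin{lem}\label{l-K}
The tail $\sigma$-algebra $\bigcap_j\sigma(\zeta_{<-j})$ is trivial.
\end{lem}

\begin{proof}
This $\sigma$-algebra is shift invariant. If it has an atom, it is generated by a finite cycle of atoms, and total ergodicity makes it trivial. Otherwise, for each $R$ it carries a variable $\chi$ uniform on $\{1,\ldots,R\}$. The translate of $\chi$ to time $\lfloor7m/2\rfloor$ is a function of $\zeta_{<0}$. With probability $1-o(1)$ it also equals a function of $\zeta_{[3m,4m)}$, since $\chi$ can be approximated by functions of finitely many coordinates. Under the product of the laws of $\zeta_{<0}$ and $\zeta_{[3m,4m)}$, these two functions agree with probability $1/R$. So $\liminf\beta_m\ge1-1/R$ for every $R$, a contradiction.
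\end{proof}

For fixed $m$ and $b\in\A^m$, put
\begin{align*}
r(b)&=\E\min\{\PP(\zeta_{[3m,4m)}=b\mid\zeta_{<0}),\,P_m(b)\},\\
r_u(b)&=\E\min\{\PP(W_{[u+3m,u+4m)}=b\mid W_{<u}),\,P_m(b)\}\qquad(0\le u\le N-4m).
\end{align*}
Observe that $\sum_br(b)=1-\beta_m$.

\begin{lem}\label{l-loc}
For a typical sequence, $\avg_u\sum_b|r_u(b)-r(b)|\to0$.
\end{lem}

\begin{proof}
Fix $k$ and $\ell$, and let $U$ be uniform on $\{k,\ldots,N-\ell\}$ and independent of $W$. The law of $W_{[U-k,U+\ell)}$ tends to $P_{k+\ell}$. By the chain rule, $H(W_{[U,U+\ell)}\mid U,W_{<U})\to\ell h$. Hence
$$
I(W_{[U,U+\ell)};\,U,W_{<U}\mid W_{[U-k,U)})\longrightarrow H(\zeta_{[0,\ell)}\mid\zeta_{[-k,0)})-\ell h,
$$
and the right side tends to $0$ as $k\to\infty$. Let $Q_{k,\ell}(\cdot\mid w)$ be the law of $\zeta_{[0,\ell)}$ given $\zeta_{[-k,0)}=w$, chosen arbitrarily if $P_k(w)=0$. Pinsker's inequality yields
\begin{equation}\label{e-pred}
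\lim_{k\to\infty}\limsup_{N\to\infty}\ \avg_u\E\big\|\PP(W_{[u,u+\ell)}\in\cdot\mid W_{<u})-Q_{k,\ell}(\cdot\mid W_{[u-k,u)})\big\|=0.
\end{equation}
Apply this with $\ell'+\ell$ in place of $\ell$, and keep only the last $\ell$ letters. We get
$$
\limsup_{N\to\infty}\ \avg_u\big\|\PP(W_{[u,u+\ell)}\in\cdot)-P_\ell\big\|\le\E\big\|\PP(\zeta_{[\ell',\ell'+\ell)}\in\cdot\mid\zeta_{<0})-P_\ell\big\|.
$$
By Lemma \ref{l-K} and reverse martingale convergence, the right side tends to $0$ as $\ell'\to\infty$. So for every $\ell$,
\begin{equation}\label{e-marg}
\avg_u\big\|\PP(W_{[u,u+\ell)}\in\cdot)-P_\ell\big\|\to0.
\end{equation}
Now fix $b$, and let $\psi_k(w)=\min\{Q_{k,4m}(\A^{3m}\times\{b\}\mid w),P_m(b)\}$. By \eqref{e-pred}, for large $k$ the number $r_u(b)$ is close to $\E\psi_k(W_{[u-k,u)})$ on average over $u$. By \eqref{e-marg}, the latter is close on average to $\E\psi_k(\zeta_{[-k,0)})$. This tends to $r(b)$ as $k\to\infty$, by martingale convergence.
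\end{proof}

\subsection{A coupling lemma}
It is essential that the constant in the next lemma does not depend on the set $E$.

\begin{lem}\label{l-coup}
For every $\delta>0$ there is $c(\delta)>0$ with the following property. Let $\rho$ be a probability vector on a finite set $E$. Let $B,B'$ be random words of length $J$ over $E\cup\{*\}$ such that
$$
\PP(B_j=b\mid B_{<j})\le\rho(b),\qquad\PP(B'_j=b\mid B'_{<j})\le\rho(b)\qquad(b\in E,\ 1\le j\le J),
$$
and $\avg_j\sum_{b\in E}\min\{\PP(B_j=b),\PP(B'_j=b)\}\ge\delta$. Then some coupling satisfies
$$
\avg_j\PP(B_j=B'_j\ne*)\ge c(\delta).
$$
\end{lem}

\begin{proof}
We may assume $\rho>0$. Let $q=(\rho+\delta_*)/2$ and $\Lambda=e^{12/\delta}$, and choose an integer $R$ with $2/\sqrt R\le\delta^2/(8\Lambda)$. For a set of indices $S\not\ni j$, put
$$
e(j,S)=\E D\big(\PP(B_j\in\cdot\mid B_S)\,\|\,q\big)+\E D\big(\PP(B'_j\in\cdot\mid B'_S)\,\|\,q\big).
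$$
This is non-negative and nondecreasing in $S$. The laws of $B$ and $B'$ are at most $2^Jq^{\otimes J}$. So, for any ordering of the indices, the chain rule gives
$$
\sum_je(j,\{\text{predecessors of }j\})\le2J\log2\le2J.
$$
Give the indices independent labels, uniform on $\{1,\ldots,2R\}$, and set
$$
f(l)=\avg_j\E\,e\big(j,\{i\ne j:\ i\text{ has label less than }l\}\big).
$$
Ordering the indices by their labels shows that $\avg_{l\le2R}f(l)\le2$. Since $f$ is nondecreasing, $f(R+1)\le4$. Hence there is $l\le R$ with
\begin{equation}\label{e-pin}
f(l)\le4,\qquad f(l+1)-f(l)\le4/R.
\end{equation}

Given the labels, construct the coupling as follows. Sample the coordinates with labels less than $l$, independently for $B$ and for $B'$. Then treat the indices with label $l$ in increasing order. At each such $j$, use a maximal coupling of the conditional laws $\tilde p_j,\tilde p'_j$ of $B_j,B'_j$, each word being conditioned on its own coordinates already sampled. Finally complete each word according to its conditional law.

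Let $p_j,p'_j$ be the conditional laws of $B_j,B'_j$ given only the coordinates with labels less than $l$. In the rest of the proof, expectations involving $j$ are conditioned on $j$ having label $l$. This does not affect the other labels. By the chain rule and \eqref{e-pin},
$$
\avg_j\E\big(D(\tilde p_j\|p_j)+D(\tilde p'_j\|p'_j)\big)\le4/R.
$$
Pinsker's inequality then gives
\begin{equation}\label{e-tv}
\avg_j\E\big(\|\tilde p_j-p_j\|+\|\tilde p'_j-p'_j\|\big)\le2/\sqrt R\le\delta^2/(8\Lambda).
\end{equation}

Let $v_j$ and $v'_j$ be the conditional expectations, given the labels, of $\min(p_j,\Lambda q)$ and $\min(p'_j,\Lambda q)$. Any probability vector $p$ gives mass at most $(D(p\|q)+1)/\log\Lambda$ to the set $\{p>\Lambda q\}$. Also, given the labels, the means of $p_j$ and $p'_j$ are the laws of $B_j$ and $B'_j$. So \eqref{e-pin} implies
$$
\avg_j\E\sum_{b\in E}\min\{v_j(b),v'_j(b)\}\ge\delta-\frac6{\log\Lambda}=\frac\delta2.
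$$
Given the labels, $p_j$ and $p'_j$ are independent. Moreover
$$
\min(p_j,p'_j)\ge\frac{\min(p_j,\Lambda q)\min(p'_j,\Lambda q)}{\Lambda q}.
$$
The Cauchy--Schwarz inequality now gives
$$
\avg_j\E\sum_{b\in E}\min\{p_j(b),p'_j(b)\}\ge\avg_j\E\sum_{b\in E}\frac{v_j(b)v'_j(b)}{\Lambda q(b)}\ge\frac{\delta^2}{4\Lambda}.
$$
By \eqref{e-tv}, the same average for $\tilde p_j,\tilde p'_j$ is at least $\delta^2/(8\Lambda)$. An index has label $l$ with probability $1/(2R)$, so we may take $c(\delta)=\delta^2/(16\Lambda R)$.
\end{proof}

\subsection{The proof of Theorem \ref{t5}}
Choose $\delta>0$ such that $1-\beta_m\ge2\delta$ for infinitely many $m$, and let $c=c(\delta)$. Let $\Delta$ be the supremum of $\limsup\bar d(W,W')$ over all pairs of typical sequences with equal lengths. We prove that
\begin{equation}\label{e-contr}
\Delta\le(1-c/5)\Delta.
\end{equation}
Fix such a pair $W,W'$.

\smallskip
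{\it Step 1: a partial coupling.} Fix $m$ with $1-\beta_m\ge2\delta$, and define $r'_u$ for $W'$ as $r_u$ was defined for $W$. By Lemma \ref{l-loc}, for large $N$ some residue class $u_1<\cdots<u_J$ modulo $4m$ in $[0,N-4m]$ satisfies
$$
\avg_j\sum_b\min\{r_{u_j}(b),r'_{u_j}(b)\}\ge\delta.
$$
Let $I_j=[u_j+3m,u_j+4m)$. When $W_{I_j}=b$, put $B_j=b$ with probability
$$
\min\big\{1,\ P_m(b)/\PP(W_{I_j}=b\mid W_{<u_j})\big\},
$$
using fresh randomness, and put $B_j=*$ otherwise. The word $B_{<j}$ depends only on $W_{<u_j}$ and on the randomness used earlier. Hence $\PP(B_j=b\mid B_{<j})\le P_m(b)$ and $\PP(B_j=b)=r_{u_j}(b)$. Define $B'$ from $W'$ in the same way.

Couple $B$ and $B'$ by Lemma \ref{l-coup}, and sample $W$ given $B$ and $W'$ given $B'$. Let $S$ be the union of the $I_j$ with $B_j=B'_j\ne*$. For large $N$,
\begin{equation}\label{e-S}
W_S=W'_S,\qquad|S|\le N/4,\qquad\E|S|\ge cN/5.
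\end{equation}
Since $c$ does not depend on $m$, we may let $m\to\infty$ slowly with $N$ and keep \eqref{e-S}. Then $S$ is a union of $o(N)$ intervals, and $H(S)\le J\log2=o(N)$.

\smallskip
{\it Step 2: the remainder is typical.} Let $V,V'$ be the words obtained from $W,W'$ by deleting the positions in $S$. Let $N'=N-|S|$ be their length, and put $\Theta=(S,W_S)=(S,W'_S)$. Regard $W_S$ as a word too. For each $k$,
$$
\emp_k(W)=\frac{|S|}N\emp_k(W_S)+\frac{N'}N\emp_k(V)+o(1).
$$
Limits of empirical distributions of long words are shift invariant, and the law of $\zeta$ is an extreme invariant measure. By compactness it follows that, in probability,
\begin{equation}\label{e-emp}
\emp_k(V)\to P_k,\qquad\frac{|S|}N\|\emp_k(W_S)-P_k\|\to0.
\end{equation}
Every random word $Z$ of length $n\ge k$ satisfies
$$
H(Z)\le\frac nkH(\E\emp_k(Z))+2k\log\#\A.
$$
To see this, cut $Z$ into blocks of length $k$ in the $k$ possible ways and use concavity. Apply this inequality to the conditional laws, use \eqref{e-emp}, and let $k\to\infty$. We find that $H(W_S\mid S)\le h\,\E|S|+o(N)$. We also find that the positive part of $H_\Theta/N'-h$ tends to $0$ in probability, where $H_\Theta$ is the entropy of the conditional law of $V$ given the value of $\Theta$. On the other hand, $(\Theta,V)$ determines $W$, so
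$$
\E H_\Theta\ge H(W)-H(S)-H(W_S\mid S)\ge h\,\E N'-o(N).
$$
As $H_\Theta/N'$ is bounded and $N'\ge3N/4$, we conclude that $H_\Theta/N'\to h$ in probability. The same statements hold for $V'$.

Hence there are sets of values of $\Theta$, with probabilities tending to $1$, such that along any choice of values in these sets the conditional laws of $V$ and of $V'$ form typical sequences. By the definition of $\Delta$, the $\bar d$-distance between these conditional laws is at most $\Delta+o(1)$, uniformly on these sets.

\smallskip
{\it Step 3: conclusion.} Keep $\Theta$, and couple $V$ and $V'$ optimally given $\Theta$. This preserves the laws of $W$ and $W'$. Therefore
$$
\bar d(W,W')\le\Delta\,\E N'/N+o(1)\le(1-c/5)\Delta+o(1).
$$
This proves \eqref{e-contr}, and so $\Delta=0$.

Let ergodic processes $\zeta^{(i)}$ converge to $\zeta$ in distribution and in entropy. If $N_i$ grows fast enough, the ergodic theorem shows that the words $\zeta^{(i)}_{[0,N_i)}$ form a typical sequence, as do the words $\zeta_{[0,N_i)}$. We can also arrange that their $\bar d$-distance is within $1/i$ of $\bar d(\zeta^{(i)},\zeta)$. Thus $\bar d(\zeta^{(i)},\zeta)\to0$, and $\zeta$ is finitely determined. \qed

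\section{Sharpness of the results}\label{S5}

Sequences in this section are indexed from $0$. For $\sigma\in\{0,1\}^\N$, let $\ell(\sigma)\le\infty$ be the length of the initial run of equal symbols. Let $\eta$ be an ergodic measure on $\{0,1\}^\N$ with $\omega=\eta\{\sigma_0\ne\sigma_1\}>0$, and let $\omega p_\ell$ be the frequency of maximal runs of length $\ell$. Then $p=(p_\ell)$ is a probability vector with finite mean, and Abramov's formula gives $h(\eta)\le\omega H(p)$. For $v_\ell\ge0$ we have $H(p)-\sum p_\ell v_\ell\le\log\sum e^{-v_\ell}$. Hence
\begin{equation}\label{e-run}
\sum_{\ell\ge1}e^{-v_\ell}<1\quad\Longrightarrow\quad h(\eta)<\omega\sum_{\ell\ge1}p_\ell v_\ell.
\end{equation}

\subsection{The proof of Theorem \ref{t4}(i)}
Put $v_0=0$ and $v_\ell=\log\ell+2\log\log(\ell+2)+C$ for $\ell\ge1$. For large $C$ this sequence is increasing and concave, and $\sum_{\ell\ge1}e^{-v_\ell}<1$. Let $X=\{0,1\}^\N\times\{0,1\}^\N$, and let $\pi_2$ be the second projection. Let $\Phi$ consist of the Birkhoff sums of the continuous function
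$$
f(\sigma,w)=-a_1(v_{\ell(\sigma)}-v_{\ell(\sigma)-1}),
$$
where $f=0$ if $\ell(\sigma)=\infty$.

The sum of $f$ over a maximal run of length $\ell$ is $-a_1v_\ell$. On an $n$-cylinder, only the contribution of the last run to the $n$-th Birkhoff sum can vary. By concavity it lies in $[-a_1v_n,0]$. So $V(\delta,n)\le a_1v_n$ for small $\delta$.

If $\mu$ is ergodic with first marginal $\eta$ and $\omega>0$, then \eqref{e-run} gives
$$
F(\mu)\le A\log2+a_1\Big(h(\eta)-\omega\sum p_\ell v_\ell\Big)<A\log2.
$$
If $\omega=0$, then $F(\mu)\le A\log2$. Equality holds for the two measures under which $\sigma$ is a constant sequence and $w$ is uniform Bernoulli. \qed

\subsection{The proof of Theorem \ref{t4}(ii)}
Let $X=\{0,1\}^\N\times\{0,\ldots,q-1\}^\N$, with $q$ large. For $x=(\sigma,w)$, let $z(x)\le\infty$ be the number of consecutive zeros at the beginning of $w_1w_2\cdots$. Put $m(\ell)=\lfloor\frac12\log_q\ell\rfloor$ and $m(\infty)=\infty$. Define
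$$
U=\{x:\ z(x)<m(\ell(\sigma))\},\qquad u(x)=w_0\,2^{-z(x)}\,\mathbf 1_U(x).
$$
The function $u$ is locally constant where $z<\infty$, and $0\le u\le q2^{-z}$. So it is continuous, and $\pi_2(x)=(u(T^jx))_{j\ge0}$ is a factor map onto a closed shift-invariant subset of $[0,q]^\N$.

If $\sigma$ is constant and $w$ is not eventually zero, then $\pi_2(x)$ determines the zeros of $w$, and hence $w$. So the two measures with $\sigma$ constant and $w$ uniform Bernoulli satisfy $F=A\log q$. No measure with $\sigma$ constant does better. It remains to treat ergodic $\mu$ whose first marginal $\eta$ has $\omega>0$.

Put $\tilde w_j=w_j$ if $T^jx\in U$, and $\tilde w_j=\min(w_j,1)$ otherwise. The sequences $w$ and $\tilde w$ have the same zeros, and $\pi_2(x)$ is a function of $(\sigma,\tilde w)$. Inside a maximal run of $\sigma$ of length $\ell$, the sequence $\tilde w$ contains no word $b0^{m(\ell)}$ with $b\ge2$. Cut the run into blocks of length $m(\ell)+1$. This shows that $\tilde w$ has at most $q^\ell e^{-\alpha_\ell}$ possible restrictions to the run, where
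$$
\alpha_\ell=-\Big\lfloor\frac\ell{m(\ell)+1}\Big\rfloor\log\big(1-(q-2)q^{-m(\ell)-1}\big).
$$
Therefore
$$
h(\mu)\le h(\eta)+\log q,\qquad h(\pi_2\mu)\le h(\eta)+\log q-\omega\sum p_\ell\alpha_\ell.
$$
For $\ell<q^2$ we have $\alpha_\ell=\ell\log(q/2)$. For $\ell\ge q^2$ and large $q$,
$$
\alpha_\ell\ge\tfrac12\ell^{-1/2}\lfloor\ell/(1+\log\ell)\rfloor\ge\ell^{1/3}.
$$
So for large $q$ we can apply \eqref{e-run} to $v_\ell=a_2\alpha_\ell/A$, and we get $F(\mu)<A\log q$. Thus the two measures above are equilibrium states. By Theorem \ref{t1}, the factor is not expansive. \qed

\subsection{The proof of Theorem \ref{t4}(iii)}
Let $X$ be the subshift of finite type on $\{1,\ldots,5\}$ whose allowed pairs are $11$, $12$, $22$, $15$, $25$, $55$, $45$, $34$, $33$ and their reversals. It is mixing. Let $\pi_2$ send $1,2,3$ to $0$ and fix $4$ and $5$. Let $\mu$ be the $\ba$-weighted equilibrium state of $\Phi=0$, and let $\nu=\pi_2\mu$. Write $\gtrsim$ for inequality up to a positive constant. By Theorem \ref{t3},
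$$
\mu[I]^{a_1}\nu[\pi_2I]^{a_2}\gtrsim e^{-|I|P}\qquad\text{for every word $I$ of }X.
$$
The word $40^n4$ has the single preimage $43^n4$. So $\mu[3^n]\ge\mu[43^n4]\gtrsim e^{-nP/A}$. Next, some $I\in\{1,2\}^n$ has $\mu[I]\le2^{-n}\nu[0^n]$, and so $\nu[0^n]\gtrsim2^{na_1/A}e^{-nP/A}$. For $x\in[3^n]$ we obtain
$$
R_n(x)=\mu[3^n]^{a_1}\nu[0^n]^{a_2}e^{nP}\gtrsim2^{na_1a_2/A},
$$
as claimed. \qed

\begin{thebibliography}{99}

\bibitem{Aus26} T. Austin, Bernoullicity of unique equilibrium measures and differentiability of the pressure, arXiv:2611.37709.

\bibitem{BF09} J. Barral and D.-J. Feng, Weighted thermodynamic formalism and applications, arXiv:0909.4247.

\bibitem{BF12} J. Barral and D.-J. Feng, Weighted thermodynamic formalism on subshifts and applications, {\it Asian J. Math.} 16 (2012).

\bibitem{Ber79} H. Berbee, {\it Random walks with stationary increments and renewal theory}, Math. Centre Tracts 112, 1979.

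\bibitem{Ber87} H. Berbee, Chains with infinite connections: uniqueness and Markov representation, {\it Probab. Theory Related Fields} 76 (1987).

\bibitem{Bow74} R. Bowen, Some systems with unique equilibrium states, {\it Math. Systems Theory} 8 (1974).

\bibitem{CP21} B. Call and K. Park, Bernoulli property of subadditive equilibrium states, arXiv:2109.10721.

\bibitem{CFH08} Y.-L. Cao, D.-J. Feng and W. Huang, The thermodynamic formalism for sub-additive potentials, {\it Discrete Contin. Dyn. Syst.} 20 (2008).

\bibitem{Fat89} A. Fathi, Expansiveness, hyperbolicity and Hausdorff dimension, {\it Comm. Math. Phys.} 126 (1989).

\bibitem{Fen11} D.-J. Feng, Equilibrium states for factor maps between subshifts, {\it Adv. Math.} 226 (2011); arXiv:0909.4250.

\bibitem{FH16} D.-J. Feng and W. Huang, Variational principle for weighted topological pressure, {\it J. Math. Pures Appl.} 106 (2016).

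\bibitem{Hof77} F. Hofbauer, Examples for the nonuniqueness of the equilibrium state, {\it Trans. Amer. Math. Soc.} 228 (1977).

\bibitem{JOP12} A. Johansson, A. \"Oberg and M. Pollicott, Unique Bernoulli $g$-measures, {\it J. Eur. Math. Soc.} 14 (2012).

\bibitem{KP96} R. Kenyon and Y. Peres, Measures of full dimension on affine-invariant sets, {\it Ergodic Theory Dynam. Systems} 16 (1996).

\bibitem{Mon08} A. Montanari, Estimating random variables from random sparse observations, {\it Eur. Trans. Telecommun.} 19 (2008).

\bibitem{Orn74} D. Ornstein, {\it Ergodic theory, randomness, and dynamical systems}, Yale University Press, 1974.

\bibitem{Pav16} R. Pavlov, On intrinsic ergodicity and weakenings of the specification property, {\it Adv. Math.} 295 (2016).

\bibitem{Pav19} R. Pavlov, On non-uniform specification and uniqueness of the equilibrium state in expansive systems, {\it Nonlinearity} 32 (2019); arXiv:1702.02870.

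\bibitem{PQS03} K. Petersen, A. Quas and S. Shin, Measures of maximal relative entropy, {\it Ergodic Theory Dynam. Systems} 23 (2003).

\bibitem{QW26} H. Qiu and Q. Wang, Critical Hausdorff measure for higher-dimensional Bedford--McMullen subshifts, arXiv:2609.29642.

\bibitem{RT12} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, {\it Proc. SODA}, 2012.

\bibitem{Red82} W. Reddy, Expanding maps on compact metric spaces, {\it Topology Appl.} 13 (1982).

\bibitem{Rud78} D. Rudolph, If a two-point extension of a Bernoulli shift has an ergodic square, then it is Bernoulli, {\it Israel J. Math.} 30 (1978).

\bibitem{Shi96} P. Shields, {\it The ergodic theory of discrete sample paths}, Amer. Math. Soc., 1996.

\bibitem{Tho69} D. Thouless, Long-range order in one-dimensional Ising systems, {\it Phys. Rev.} 187 (1969).

\bibitem{Wal82} P. Walters, {\it An introduction to ergodic theory}, Springer, 1982.

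\bibitem{Wan26} T. Wang, The K-property of equilibrium states for systems with non-uniform structure, arXiv:2610.37392.

\bibitem{WW25} T. Wang and W. Wu, Thermodynamic formalism for non-uniform systems with controlled specification and entropy expansiveness, arXiv:2504.12706.

\end{thebibliography}
\end{document}
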